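\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lnd}{LND}
\DeclareMathOperator{\hlnd}{HLND}
\DeclareMathOperator{\khlnd}{KHLND}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bG}{\bar{\mathbb{G}}}
\newcommand{\bM}{\overline{\mathbb{M}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

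\begin{document}

\title[Derivations of Veronese subrings]{Short proofs of descent and extension\\ for derivations of Veronese subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a domain $B$ of characteristic $0$, graded by an abelian group $G$, and its Veronese subrings $B^{(H)}$. Daigle's description of the subgroups $H$ for which $B^{(H)}$ has a nonzero homogeneous locally nilpotent derivation rests on his Descent Theorem and his Extension Theorem. We prove both by direct calculations with the Leibniz rule, under weaker hypotheses: descent holds for every noetherian $B$, and extension does not require $G$ to be finitely generated. We also give short proofs of his theorems on the rigidity of $B_{(x)}$ and on the Makar-Limanov invariant.
\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $B$, let $\lnd(B)$ be the set of its \emph{locally nilpotent} derivations, those $D$ such that every element of $B$ is killed by some power of $D$. One calls $B$ \emph{rigid} when this set is $\{0\}$. If $B=\bigoplus_{i\in G}B_i$ is graded by an abelian group $G$, the homogeneous members of $\lnd(B)$ form the set $\hlnd(B)$, and each subgroup $H$ of $G$ determines a \emph{Veronese subring} $B^{(H)}=\bigoplus_{i\in H}B_i$.

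The problem of comparing the derivations of $B$ with those of $B^{(H)}$ arises in the work of Kishimoto, Prokhorov and Zaidenberg \cite{KPZ} on cylinders in projective varieties. It was studied for $G=\Z$ by Chitayat and Daigle \cite{CD}, and for arbitrary $G$ by Daigle \cite{D}. We need some of the notation of \cite{D} to state the results.

Suppose that $B$ is a domain. The degrees of its nonzero homogeneous elements generate a subgroup $\G(B)$ of $G$. For a prime ideal $\p$, the degrees of the homogeneous elements lying outside $\p$ generate a subgroup $\bM(B,\p)$. Writing $\Spec^1(B)$ for the set of primes of height $1$, put
$$
\bG(B)=\{\, i\in\G(B) \mid i\in\bM(B,\p)\text{ for all }\p\in\Spec^1(B) \,\}.
$$
Let $\T(B)$ consist of the subgroups $H$ of $G$ such that every element of $\G(B)$ has a positive multiple in $H$. Put
\begin{align*}
\T_H(B)&=\{\,H'\in\T(B)\mid H'\subseteq H\,\},\\
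\Xscr(B)&=\{\,H\in\T(B)\mid \hlnd(B^{(H)})\ne\{0\}\,\},
\end{align*}
and let $\Mscr(B)$ be the set of members of $\Xscr(B)$ that are maximal under inclusion.

The central result of \cite{D} has three parts: two theorems on derivations, and the description of $\Xscr(B)$ that they yield. We prove them in the following form, where $B$ is a noetherian domain of characteristic $0$ graded by an abelian group $G$.

\medskip
\noindent\textbf{(1) Thm \ref{descent} (Descent).}
\emph{If $H\in\T(B)$ and $D\in\hlnd(B)$ is nonzero, then $(\ker D)^{(H)}$ is the kernel of a nonzero element of $\hlnd(B^{(H)})$.}

\noindent In \cite[Thm 3.2]{D}, $B$ is finitely generated over a field contained in $B_0$.

\medskip
\noindent\textbf{(2) Thm \ref{extension} (Extension).}
\emph{If $B$ is normal, $\Q\subseteq B$ and $H\in\T(B)$, then each derivation of $B^{(H)}$ has exactly one extension to a derivation of $B^{(H+\bG(B))}$. Homogeneity and local nilpotency pass to the extension.}

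\noindent In \cite[Thm 5.11]{D}, $G$ is finitely generated.

\medskip
\noindent\textbf{(3) Thm \ref{structure}.}
\emph{If $G$ is finitely generated then $\Xscr(B)=\bigcup_{H\in\Mscr(B)}\T_H(B)$. If in addition $B$ is normal and $\Q\subseteq B$, then all members of $\Mscr(B)$ contain $\bG(B)$.}

\noindent In \cite[Thm 6.1]{D}, $B$ is again finitely generated over a field contained in $B_0$.

\medskip
Sections \ref{secBx} and \ref{secML} treat the two further theorems announced in the abstract of \cite{D}. They are not needed for (1)--(3). No result of \cite{D} or \cite{CD} is used in any proof.

\section*{Earlier proofs}

The only earlier proofs of (1)--(3) that we know for general grading groups are those of \cite{D}. The longest is that of extension. It regrades $B^{(H+\bG(B))}$ by a finite group and uses the Going-Down Theorem to compute $\bG$ for the new grading. It then splits the finite group into cyclic factors, presents certain localizations by generators and relations, and applies a Jacobian criterion and a patching lemma from \cite{CD}. Local nilpotency comes from the theorem of Vasconcelos \cite{V} on integral extensions. We replace all of this by the two identities
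$$
Nb^{N-1}D(b)=\delta(b^N)\qquad\text{and}\qquad uD(b)=\delta(ub)-bD(u).
$$
Together they show that $D(b)$ has no pole. The $N$-th power of the first gives local nilpotency.

Several ingredients have precedents. Passing to $\Frac B$ and testing at height $1$ primes is the method of \cite[Lemma 3.5]{CD}. For polynomial rings and free Poisson algebras, Aitzhanova, Makar-Limanov and Umirbaev \cite[Lemma 2]{AMU} combine identities of the above kind with unique factorization, and then appeal to \cite{V}; our treatment of poles is a local form of their computation. The verification of homogeneity is the one in \cite[Lemma 5.3]{D}. For the geometric principle in the background, that vector fields and additive group actions lift along unramified covers, see \cite{K} and \cite{MM}.

For descent, we keep from \cite[Lemma 3.1]{D} the idea of differentiating with respect to a monomial $\tau$ in a local slice. In \cite{D} one shows that a localization of $B^{(H)}$ is a polynomial ring in $\tau$, and then clears denominators twice, the second time by finite generation of the algebra $B^{(H)}$. We instead define the derivation by the formula $f\mapsto s\,D(f)/D(\tau)$. It is then unnecessary to determine the structure of $B^{(H)}$ or of its localizations, and the only finiteness needed is that of one ideal of $B$.

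\section{Preliminaries}

Everything in this section is standard.

\begin{para}\label{graded}
Let $B$ be a domain graded by an abelian group $G$, and let $H$ be a subgroup of $G$. The groups $B_{i+H}=\bigoplus_{j\in i+H}B_j$ form a $G/H$-grading of $B$, whose part of degree $0$ is $B^{(H)}$.
\begin{enumerate}
\item If $H\in\T(B)$ and $B_{i+H}\ne0$, then $Ni\in H$ for some $N\ge1$. For this $N$ we have $b^N\in B^{(H)}$ for all $b\in B_{i+H}$.
\item If $0\neq u\in B_i$, $y\in B$ and $uy\in B_j$, then $y\in B_{j-i}$, because $u$ kills all other components of $y$.
\item If $B$ is noetherian, so is $B^{(H)}$. Indeed, the projection $B\to B^{(H)}$ is $B^{(H)}$-linear, so $IB\cap B^{(H)}=I$ for each ideal $I$ of $B^{(H)}$.
\end{enumerate}
\end{para}

\begin{para}\label{nu}
Let $D$ be a locally nilpotent derivation of a domain of characteristic $0$. For $f\neq0$, let $\nu_D(f)\in\N=\{0,1,\dots\}$ be the largest $m$ with $D^m(f)\ne0$; this is the usual degree function of $D$ (see \cite{F}). We have $\nu_D(Df)=\nu_D(f)-1$ when $Df\ne0$, and the Leibniz formula gives $\nu_D(fg)=\nu_D(f)+\nu_D(g)$. In particular, $D$ kills all units.
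\end{para}

\begin{para}\label{textbook}
We quote two textbook facts.
\begin{enumerate}
\item A derivation of a domain of characteristic $0$ extends to a derivation of any algebraic extension of its field of fractions \cite[Ch.~II, \S17]{ZS}.
\item If $B$ is a noetherian normal domain, then $B_\p$ is a discrete valuation ring for each $\p\in\Spec^1(B)$, and an element of $\Frac B$ that lies in all these rings lies in $B$ \cite[Thms 11.2 and 11.5]{M}.
\end{enumerate}
\end{para}

\section{Passing from $B$ to $B^{(H)}$}

Let $\khlnd(B)$ denote the set of kernels of the nonzero elements of $\hlnd(B)$. These kernels are graded subrings of $B$.

\begin{theorem}\label{descent}
Let $B$ be a noetherian domain of characteristic $0$ graded by an abelian group, and let $H\in\T(B)$. Then $A\mapsto A^{(H)}$ is a well-defined injective map from $\khlnd(B)$ to $\khlnd(B^{(H)})$. In particular, $\hlnd(B)\ne\{0\}$ implies $\hlnd(B^{(H)})\ne\{0\}$.
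\end{theorem}

\begin{proof}
Let $0\ne D\in\hlnd(B)$ and $A=\ker D$. Let $S$ be the set of nonzero homogeneous elements of $A$. Then $D$ extends to a homogeneous locally nilpotent derivation of the graded $\Q$-algebra $S^{-1}B$. The nonzero homogeneous elements of $S^{-1}B$ killed by $D$ are the quotients of elements of $S$, so they form a group $U$ of units.

Take a homogeneous $y\in B$ with $Dy\ne0=D^2y$ and put $t=y/Dy$, so that $Dt=1$ and $\deg t=-\deg D$. Every nonzero homogeneous $f\in S^{-1}B$ is a sum of monomials $ct^m$, with $c\in U$ and $m\in\N$, of the same degree as $f$. To see this, subtract $D^m(f)\,t^m/m!$ from $f$, where $m=\nu_D(f)$, and use induction on $m$.

Among the monomials $ct^n$ with $c\in U$, $n\ge1$ and $\deg(ct^n)\in H$, choose one, $\tau=ct^n$, with $n$ least. Such monomials exist because $\deg t\in\G(B)$. An element $f$ of $B^{(H)}$ is then a sum of monomials whose exponents are $0$ or at least $n$. Hence $Df$ is divisible in $S^{-1}B$ by $D\tau=nct^{n-1}$. The ideal of $B$ generated by $D(B^{(H)})$ is finitely generated, so a single $s\in S$ satisfies
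\begin{equation}\label{delta}
\delta(f):=s\,\frac{Df}{D\tau}\in B\qquad\text{for all }f\in B^{(H)}.
\end{equation}
Replacing $s$ by a power, we may assume that $\deg s\in H$.

The map $\delta$ shifts degrees by $\deg s-\deg\tau\in H$, so it is a homogeneous derivation of $B^{(H)}$. Its kernel is $A^{(H)}$. It is locally nilpotent, because \eqref{delta} gives $\nu_D(\delta f)=\nu_D(f)-n$ whenever $\delta f\neq0$.

Finally, since $D(b^N)=Nb^{N-1}Db$, a homogeneous $b\in B$ belongs to $A$ if and only if some positive power of $b$ belongs to $A^{(H)}$. So $A^{(H)}$ determines $A$. It also follows that $\delta$ does not kill the positive powers of $y$ that lie in $B^{(H)}$, so $\delta\ne0$.
\end{proof}

The remaining assertion of \cite[Thm 3.2]{D} follows by the usual passage to a leading component.

\begin{corollary}\label{torsionfree}
Let $B$ be a domain graded by a torsion-free abelian group $G$, and finitely generated over a field $\bk\subseteq B_0$ of characteristic $0$. If $B$ is non-rigid then $\Xscr(B)=\T(B)$, so no $B^{(H)}$ with $H\in\T(B)$ is rigid.
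\end{corollary}

\begin{proof}
Make $G$ a totally ordered group and let $0\ne D\in\lnd(B)$. Since $D$ kills $\bk$ and $B$ has finitely many homogeneous generators, $D$ is a finite sum of homogeneous derivations $D_d$ of distinct degrees $d$. Take the largest $d$ with $D_d\ne0$. For $b\in B_i$, the element $D_d^m(b)$ is the component of $D^m(b)$ in degree $i+md$. So $D_d\in\hlnd(B)$, and Thm \ref{descent} applies.
\end{proof}

\section{Passing from $B^{(H)}$ to $B^{(H+\bG(B))}$}

\begin{theorem}\label{extension}
Let $B$ be a noetherian normal domain containing $\Q$ and graded by an abelian group $G$. Let $H\in\T(B)$ and $K=H+\bG(B)$. Each derivation $\delta$ of $B^{(H)}$ is the restriction of exactly one derivation $D$ of $B^{(K)}$. This $D$ is homogeneous if $\delta$ is, and locally nilpotent if $\delta$ is.
\end{theorem}

\begin{proof}
By \ref{graded}(a), $B$ is integral over $B^{(H)}$, so $\delta$ extends to a derivation $D$ of $\Frac B$ by \ref{textbook}(a). If $0\ne b\in B_{i+H}$ and $N\ge1$ is such that $Ni\in H$, then
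\begin{equation}\label{power}
Nb^{N-1}\,Db=\delta(b^N).
\end{equation}
Any extension of $\delta$ to $B^{(K)}$ satisfies the same equation for $i\in K$, which proves uniqueness.

\smallskip
\emph{Existence.} Let $i\in K$, $0\neq b\in B_i$ and $\p\in\Spec^1(B)$. Since $i\in H+\bM(B,\p)$, there are homogeneous $v,w\in B\setminus\p$ with $i\equiv\deg v-\deg w \pmod H$. Choose $m\ge1$ with $m\deg v\in H$ and put $u=v^{m-1}w$. Then $u$ is homogeneous, $u\notin\p$ and $ub\in B^{(H)}$. Equation \eqref{power}, applied to $u$, gives $Du\in B_\p$. Therefore
$$
Db=\frac{\delta(ub)-b\,Du}{u}\in B_\p .
$$
As $\p$ is arbitrary, $Db\in B$ by \ref{textbook}(b). Now apply \ref{graded}(b) to \eqref{power}. For the $G/H$-grading it gives $Db\in B_{i+H}$. So $D$ maps $B_{i+H}$ into itself for each $i\in K$, and restricts to a derivation of $B^{(K)}$. If $\delta$ is homogeneous of degree $d$, the same step for the $G$-grading gives $Db\in B_{i+d}$.

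\smallskip
\emph{Local nilpotency.} Suppose that $\delta$ is locally nilpotent. Fix $i\in K$ with $B_{i+H}\ne0$, and $N\ge1$ with $Ni\in H$. For nonzero $b\in B_{i+H}$, the $N$-th power of \eqref{power} is the relation
$$
N^N\,(b^N)^{N-1}\,(Db)^N=\delta(b^N)^N
$$
among the elements $b^N$, $(Db)^N$ and $\delta(b^N)$ of $B^{(H)}$. If $Db\ne0$, applying $\nu_\delta$ gives
$$
\nu_\delta\big((Db)^N\big)=\nu_\delta(b^N)-N .
$$
Since $Db$ again lies in $B_{i+H}$ and $\nu_\delta$ takes values in $\N$, the sequence $b,Db,D^2b,\dots$ reaches $0$.
\end{proof}

\begin{remark}
The proof applies to every subgroup $K\supseteq H$ that is contained in $H+\bM(B,\p)$ for all $\p\in\Spec^1(B)$. Such a $K$ can be larger than $H+\bG(B)$. For example, grade $\Q[X,Y]$ by $G=(\Z/2\Z)^2$ with $\deg X=(1,0)$ and $\deg Y=(0,1)$, and let $H$ be generated by $(1,1)$. Then $\bG(B)=0$, but one can take $K=G$.
\end{remark}

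\section{The sets $\Xscr(B)$ and $\Mscr(B)$}

The two preceding theorems combine as in \cite[Thm 6.1 and Cor.\ 6.2]{D}.

\begin{theorem}\label{structure}
Let $B$ be a noetherian domain of characteristic $0$ graded by a finitely generated abelian group $G$.
\begin{enumerate}
\item $\Xscr(B)=\bigcup_{H\in\Mscr(B)}\T_H(B)$.
\item If $B$ is normal and contains $\Q$, then $\bG(B)\subseteq H$ for all $H\in\Mscr(B)$.
\item If moreover $\bG(B)=\G(B)$, then $\Xscr(B)$ is empty or equal to $\T(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $H\in\Xscr(B)$ and $H'\in\T_H(B)$. The ring $B^{(H)}$ is noetherian by \ref{graded}(c), and $H'\in\T(B^{(H)})$ because $\G(B^{(H)})\subseteq\G(B)$. So Thm \ref{descent}, applied to $B^{(H)}$, gives $H'\in\Xscr(B)$. Conversely, each member of $\Xscr(B)$ lies in a maximal one, since $G$ is a noetherian $\Z$-module.

(b) If $H\in\Mscr(B)$ then $H+\bG(B)\in\Xscr(B)$ by Thm \ref{extension}, and maximality forces $H+\bG(B)=H$.

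(c) If $\Xscr(B)\neq\varnothing$, take $H\in\Mscr(B)$. Then $B^{(H)}=B$ by (b), so $\hlnd(B)\ne\{0\}$ and Thm \ref{descent} gives $\Xscr(B)=\T(B)$.
\end{proof}

\section{The ring $B_{(x)}$}\label{secBx}

For a homogeneous element $x$, let $B_{(x)}$ be the degree $0$ part of the localization $B_x$. For $\Z$-gradings, write $B^{(d)}=B^{(d\Z)}$.

The next statement is \cite[Thm 9.7]{D} with three hypotheses removed: that $B$ is normal, that $x$ is prime, and that $\bigoplus_{i>0}B_i$ has height at least $2$. The proof in \cite{D} uses ramification indices, $\Q$-divisors and tameness of degree functions. We use the familiar lifting $x^m\delta$ of a derivation to a cone (see \cite{KPZ} and \cite[Lemma 1.3]{MPS}), with $m$ as small as possible. This is the Rees algebra form of the usual passage to an associated graded derivation.

\begin{theorem}
Let $B$ be an $\N$-graded domain, finitely generated over a field $\bk$ of characteristic $0$, and let $0\ne x\in B_d$ with $d>0$. If $(B/xB)^{(d)}$ is rigid, then $B_{(x)}$ is rigid.
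\end{theorem}

\begin{proof}
Units of $B$ have degree $0$, so $\bk\subseteq B_0$. Choose homogeneous generators $g_1,\dots,g_n$ of $B$. The $\bk$-algebra $C=B^{(d)}$ is finitely generated, namely by the $g_j^d$ and by those monomials in the $g_j$ that lie in $C$ and have all exponents less than $d$.

Suppose that $0\ne\delta\in\lnd(B_{(x)})$. Since $C_x$ is the Laurent polynomial ring $B_{(x)}[x^{\pm1}]$, setting $\delta(x)=0$ extends $\delta$ to a locally nilpotent $\bk$-derivation of $C_x$ of degree $0$. The inclusion $x^m\delta(C)\subseteq C$ holds for $m\gg0$, as one checks on generators. It fails for $m\ll0$, because $\delta(C)\ne0$ and $C$ has no elements of negative degree.

Let $m\in\Z$ be the least integer for which it holds. Then $D=x^m\delta$ is a derivation of $C$ that kills $x$, and it is locally nilpotent because $D^j=x^{mj}\delta^j$. By minimality, $D(C)\nsubseteq xC$. So $D$ induces a nonzero locally nilpotent derivation of $C/xC=(B/xB)^{(d)}$.
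\end{proof}

\section{The group $\bG(B)$ and the ring $\ML(B)$}\label{secML}

The Makar-Limanov invariant of $B$ is $\ML(B)=\bigcap_{D\in\lnd(B)}\ker D$. Let $W$ (resp.\ $T_\p$) be the group of elements of $\G(B)$ having a positive multiple in $\bG(B)$ (resp.\ in $\bM(B,\p)$).

The following is \cite[Thm 11.4]{D}. There, part (a) comes from a structure result for $\Z$-graded normal domains with $\bG(B)=0$. We write the derivation down as a multiple of an Euler derivation, in the manner of the derivations attached to Demazure roots (compare \cite{L}). The deduction of (b)--(d) from (a) follows \cite{D}.

\begin{theorem}
Let $B$ be a normal domain graded by an abelian group $G$, and finitely generated over a field $\bk\subseteq B_0$ of characteristic $0$. Put $r=\rank(\G(B)/\bG(B))$.
\begin{enumerate}
\item If $\p\in\Spec^1(B)$ and the homomorphism $\lambda:\G(B)\to\Z$ vanishes on $\bM(B,\p)$, then $B^{(\ker\lambda)}=\ker D$ for some $D\in\lnd(B)$.
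\item The ring $B^{(W)}$ and the rings $B^{(T_\p)}$, for $\p\in\Spec^1(B)$, are intersections of kernels of elements of $\lnd(B)$.
\item $\ML(B)\subseteq B^{(W)}$, and $\Frac B$ is purely transcendental of degree $r$ over a subfield containing $B^{(W)}$. Hence $\trdeg(B:\ML(B))\ge r$.
\item Suppose that $r>0$. Then $T_\p\ne\G(B)$ for some $\p\in\Spec^1(B)$, and $B$ is non-rigid. If $G$ is also torsion-free, then $\Xscr(B)=\T(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Regrade $B$ by $\Z$ through $\lambda$. All homogeneous elements of nonzero degree now lie in $\p$. So $\p$ is homogeneous, and the Euler derivation $E$, given by $E(b)=\deg(b)\,b$ on homogeneous elements, maps $B$ into $\p$.

Let $v$ be the normalized valuation of $B_\p$ and choose a homogeneous $t\in\p$ with $v(t)=1$. Since $\p$ is finitely generated, the homogeneous ideal $(tB:\p)$ is not contained in $\p$; choose a homogeneous $s\notin\p$ in it. Then $D=(s/t)E$ is a derivation of $B$ with kernel $B^{(\ker\lambda)}$. It sends a homogeneous $b$ either to $0$ or to a homogeneous element of value $v(b)-1$. As $v\ge0$ on $B$, it is locally nilpotent.

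(b) Fix finitely many nonzero homogeneous generators of the $\bk$-algebra $B$. Their degrees generate $\G(B)$, so $\G(B)/T_\p$ is free of finite rank. Hence $T_\p$ is the intersection of the kernels of the maps $\lambda$ in (a), which proves the claim for $B^{(T_\p)}$. Each $\bM(B,\p)$ is generated by the degrees of the generators outside $\p$, so only finitely many such groups occur. Therefore $W$ is the intersection in $\G(B)$ of the groups $T_\p$, and the claim for $B^{(W)}$ follows.

(c) The inclusion follows from (b). Regrade $B$ by $\G(B)/W\cong\Z^r$ and invert all nonzero homogeneous elements. The degree $0$ part of the resulting ring is a field $F\supseteq B^{(W)}$. If $t_1,\dots,t_r$ are homogeneous elements of that ring whose degrees form a basis of $\Z^r$, then it is the Laurent polynomial ring $F[t_1^{\pm1},\dots,t_r^{\pm1}]$.

(d) Since $W\ne\G(B)$, some $T_\p$ differs from $\G(B)$. By (c) we have $\ML(B)\ne B$, so $B$ is non-rigid. The last assertion is Cor.\ \ref{torsionfree}.
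\end{proof}

\end{document}
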